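\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\SL{{\rm SL}_3}
\def\cS{\mathscr S}
\def\fS{\mathfrak S}
\def\cF{\mathcal F}
\def\cZ{\mathcal Z}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Sz{\cS_{\bar\omega}(\fS)}
\def\Se{\cS_{\bar\eta}(\fS)}
\def\Sq{\cS_{\bar q}(\fS)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the $\SL$ Unicity Theorem]
{A short proof of the Unicity Theorem for the $\SL$-skein algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Wang proved the Unicity Theorem for the $\SL$-skein algebra of a
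punctured surface at a root of unity, and determined the center of this
algebra and its rank over the center. We give short proofs of these results
for all roots of unity. The skein algebra lies in a quantum torus, and we show
with a Capelli polynomial that erasing the non-central monomials of a skein
leaves a skein. The Unicity Theorem and the rank follow with no use of the
Frobenius homomorphism, which is needed only to name the generators of the
center.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\bf punctured surface} $\fS$ is the complement, in a closed oriented surface
$\overline\fS$, of a finite set meeting every component. An {\bf $\SL$-web} is
a framed oriented graph in $\fS\times[-1,1]$ whose vertices are trivalent sinks
and sources, closed loops being allowed. For $\bar q=q^{1/3}\in\C^\times$, the
{\bf $\SL$-skein algebra} $\Sq$ is spanned by webs modulo isotopy and local
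relations, and webs are multiplied by stacking. It goes back to Kuperberg
\cite{Kup} and Sikora \cite{Sik}, and it deforms the ring of functions on the
$\SL$-character variety.

For ${\rm SL}_2$, the study of representations at roots of unity was begun by
Bonahon and Wong \cite{BW}. Frohman, Kania-Bartoszynska and L\^e showed that a
generic irreducible representation is determined by its central character
\cite{FKL}, and later found its dimension \cite{FKL2}. The corresponding
theorems for $\SL$ are due to Kim and Wang \cite{KW}. Our goal is to prove
them by a simpler method.

Let $\bar\omega$ be any root of unity, and put
$$
N'=\text{the order of }\bar\omega^2,\qquad d=\gcd(N',3),\qquad N=N'/d,\qquad
\bar\eta=\bar\omega^{N^2}.
$$
We write $\cZ(A)$ for the center of a $\C$-algebra $A$. One calls $A$
{\bf affine almost Azumaya} if it is a domain, is finitely generated as an
algebra, and is finitely generated as a $\cZ(A)$-module. Its {\bf rank} is then
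the dimension of $A\otimes_{\cZ(A)}{\rm Frac}\,\cZ(A)$ over
${\rm Frac}\,\cZ(A)$. The first main result is the following.

\begin{theorem}[\cite{KW}; proved in \S\ref{sub-unicity}]\label{main1}
For every punctured surface $\fS$, the algebra $\Sz$ is affine almost Azumaya.
\end{theorem}

The center acts on a finite-dimensional irreducible representation by a
character. The kernel of that character is the {\bf classical shadow} of the
representation.

\begin{theorem}[Unicity Theorem, \cite{KW}; proved in \S\ref{sub-unicity}]
\label{main2}
Let $A=\Sz$ for a punctured surface $\fS$, and let $K$ be its rank. Let
$U\subset{\rm MaxSpec}\,\cZ(A)$ consist of the shadows of the irreducible
representations of dimension $\sqrt K$.
\begin{enumerate}[label={\rm(\alph*)}]
\item No irreducible representation has dimension greater than $\sqrt K$.
\item Each maximal ideal of $\cZ(A)$ is the shadow of an irreducible
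representation.
\item $U$ is Zariski open and dense, and each of its points is the shadow of
just one irreducible representation, up to isomorphism.
\item If $\cZ(A)$ acts on a representation by a character whose kernel lies in
$U$, then the representation is semisimple.
\end{enumerate}
\end{theorem}

The difficulty is to find enough central elements. In \cite{KW} they come from
the Frobenius homomorphism $\cF\colon\Se\to\Sz$. That route requires the
construction of $\cF$ through stated skein algebras \cite{Hig,KLW}, its
description on knots by threading \cite{Hig2,KLW}, the transparency of threaded
knots \cite{BH,KW}, and the compatibility of $\cF$ with the quantum trace.

Our proof of Theorems \ref{main1} and \ref{main2} uses none of these. We start,
as \cite{KW} does, from the quantum trace of \cite{Kim,LY}. It embeds $A=\Sz$ in
a quantum torus $T$, and the leading exponents of $A$ are the lattice points of
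a cone \cite{DS}. Let $\pi\colon T\to\cZ(T)$ erase the non-central monomials.
The key statement is
$$
\pi(A)\subset A .
$$
To prove it, we observe that the values of a Capelli polynomial on $A$ span a
nonzero ideal which is stable under multiplication by $\pi(A)$. An element
stabilizing a nonzero ideal has its leading exponent in the cone, and this
forces $\pi(A)$ into $A$. The same argument shows that $A$ and $T$ have the
same rank, so the asymptotic count of lattice points in \cite{FKL2,KW} is not
needed either.

A web is a cycle modulo $3$. Let $\Se_3$ be the span of the webs that vanish in
$H_1(\overline\fS;\Z/3)$, as in \cite{Wan1}, and let $\Se_1=\Se$. A
{\bf peripheral skein} is a small oriented loop around a puncture.

\begin{theorem}[center, \cite{KW}; proved in \S\ref{sub-center}]\label{main3}
For every punctured surface $\fS$, the peripheral skeins and $\cF(\Se_d)$
together generate the algebra $\cZ(\Sz)$.
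\end{theorem}

\begin{theorem}[rank, \cite{KW}; proved in \S\ref{sec-rank}]\label{main4}
If $\fS$ is connected of genus $g$ with $n>0$ punctures and $2g-2+n>0$, then
the rank of $\Sz$ is $d^{2g}N^{16g-16+6n}$.
\end{theorem}

The two remaining connected surfaces, the spheres with one or two punctures,
have commutative skein algebras, of rank $1$. For Theorems \ref{main3} and
\ref{main4} we must find the central monomials of $T$. Three linear identities
between rhombus numbers do this, in place of the weighted train tracks of
\cite{KW}.

Several of the ideas come from earlier work. Induction on leading terms is the
method of \cite{FKL,KW}. That alternating polynomials absorb traces is a
classical observation of Razmyslov \cite{Raz}; see also \cite{Row}. Deducing
integral closedness from a saturated monoid of leading exponents is a standard
argument. Paprocki \cite[Proposition 3.7.2]{Pap} uses it for skein algebras,
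with finiteness over the center as a hypothesis, whereas here finiteness is the
conclusion. Reduced traces on subalgebras of quantum tori are studied by Huang,
L\^e and Yakimov \cite{HLY}. The center and the rank of the torus $T$ itself
were found for all ${\rm SL}_n$ by Wang \cite{Wan2}, and our \S\ref{sec-center}
reproves the case $n=3$. The grouping of rhombi by punctures is that of the
Goncharov--Shen potential \cite{GS}, and the specialization used in
Lemma \ref{lem-mod3} is borrowed from \cite{KW}. Finally, Theorem \ref{main3}
needs the compatibility of $\cF$ with the quantum trace. We include the proof
of \cite{KW} in \S\ref{sec-frob}, so that no result of that paper is assumed.

\section{The $\SL$-skein theory}\label{sec-skein}

In this section we fix notation and state the results on webs that we quote.

\subsection{The skein algebra and its basis}

We use the defining relations of \cite{LS}, with the conventions of \cite{KW}.
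The only one that we apply directly is
\begin{equation}\label{eq-cross}
\bar q^{\,-1}L_+-\bar q\,L_-=(q^{-1}-q)L_0,\qquad q=\bar q^{\,3},
\end{equation}
where $L_\pm$ are the two crossings and $L_0$ is their oriented smoothing. A web
is {\bf non-elliptic} if it has a diagram with no crossings, no contractible
loops and no faces that are bigons or squares. The isotopy classes of
non-elliptic webs form a basis $B$ of $\Sq$ \cite{SW,FS}. In particular $\Sq$ is
$\C$ for the once-punctured sphere, and is the polynomial ring on two peripheral
skeins for the twice-punctured sphere. Disjoint unions of surfaces give tensor
products of algebras.

For the rest of this section, $\fS$ is connected with $2g-2+n>0$. We fix an
ideal triangulation without self-folded triangles.

\subsection{The Knutson--Tao cone}\label{sub-cone}

Place two {\bf nodes} on each edge and one in each triangle. The set $V$ of
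nodes has
$$
|V|=2(6g-6+3n)+(4g-4+2n)=16g-16+8n
$$
elements. Given a corner $c$ of a triangle, label the corners and the seven
nodes of that triangle barycentrically, with $c$ at $300$:
$$
\begin{array}{ccccccc}
&&&300&&&\\
&&210&&201&&\\
&120&&111&&102&\\
030&&021&&012&&003
\end{array}
$$
The same orientation is used for all corners. The Fock--Goncharov quiver
\cite{FG} is the union, over all corners, of the cycles
$111\to210\to201\to111$. Let $\varepsilon$ be its signed adjacency matrix, and
put
$$
\langle k,l\rangle=\tfrac13\sum_{u,v\in V}k_u\,\varepsilon(u,v)\,l_v .
$$
Each corner $c$ gives three {\bf rhombus numbers} of a vector
$k\in\mathbb Q^V$:
\begin{equation}\label{eq-rhombi}
\begin{aligned}
3a_c&=k_{210}+k_{201}-k_{111},\\
3b_c&=k_{111}+k_{120}-k_{210}-k_{021},\\
3b'_c&=k_{111}+k_{102}-k_{201}-k_{012}.
\end{aligned}
\end{equation}
Write $\rho(k)$ for the list of all rhombus numbers. The {\bf balanced lattice}
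and the {\bf Knutson--Tao cone} are
$$
\Lambda=\{k\in\Z^V:\rho(k)\text{ is integral}\}\supset3\Z^V,\qquad
\Gamma=\{k\in\Lambda:\rho(k)\ge0\}.
$$
The vector equal to $6$ on edge nodes and to $9$ on the other nodes has all
rhombus numbers equal to $1$. Adding a large multiple of it moves any element of
$\Lambda$ into $\Gamma$. Hence $\Gamma$ generates the group $\Lambda$.

\subsection{The quantum trace}

Choose $\hat q$ with $\hat q^{\,6}=\bar q$. The {\bf balanced quantum torus}
$T_{\hat q}$ has basis $\{x^k:k\in\Lambda\}$ and product
$$
x^kx^l=\hat q^{\,6\langle k,l\rangle}x^{k+l}.
$$
Order $\Z^V$ by the sum of the coordinates, and break ties lexicographically.
This order is translation invariant, and it well orders $\N^V$.

\begin{theorem}[{\cite[Theorem 7.1]{DS}, \cite[Propositions 5.76, 5.80]{Kim},
\cite[Theorem 15.2]{LY}}]\label{thm-input}
The cone $\Gamma$ lies in $\N^V$, and the Douglas--Sun coordinates give a
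bijection $\kappa\colon B\to\Gamma$, independent of $\bar q$. There is an
algebra embedding $\tr\colon\Sq\to T_{\hat q}$ such that, for $\beta\in B$,
$$
\tr(\beta)\in x^{\kappa(\beta)}+
{\rm span}\{x^k:k<\kappa(\beta),\ k\in\kappa(\beta)+3\Z^V\}.
$$
\end{theorem}

The only values of $\kappa$ that we need are those on peripheral skeins, which
are read off from its definition. For a corner $c$, define two vectors on the
nodes of its triangle by
\begin{equation}\label{eq-corner}
\mu_c=(2,2,1,1,1),\qquad\nu_c=(1,1,2,2,2)
\quad\text{on }(210,201,111,120,102),
\end{equation}
and by $0$ on $021$ and $012$. One of the two peripheral skeins at a puncture
has, on each triangle, the coordinates $\sum\mu_c$, summed over the corners of
that triangle at the puncture. The other has the coordinates $\sum\nu_c$.

\section{The Unicity Theorem for $\SL$-skein algebras}\label{sec-unicity}

In this section we prove a general theorem on subalgebras of quantum tori, and
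deduce Theorems \ref{main1} and \ref{main2} from it.

\subsection{Conical subalgebras of quantum tori}

Until \S\ref{sub-unicity}, $\Lambda$ is any free abelian group of finite rank
with a translation invariant total order. Let
$\chi\colon\Lambda\times\Lambda\to\C^\times$ be bimultiplicative, with finite
image and with $\chi(k,k)=1$ for all $k$. Let $T$ be the algebra with basis
$\{x^k:k\in\Lambda\}$ and product $x^kx^l=\chi(k,l)x^{k+l}$.

The {\bf degree} $\deg y$ of a nonzero $y\in T$ is the largest exponent
occurring in $y$. Degrees add under multiplication, so $T$ is a domain. For a
subspace $E\subset T$, let $\deg E$ be the set of degrees of its nonzero
elements.

\begin{lemma}\label{lem-sub}
Let $E\subset E'$ be subspaces of $T$. If $\deg E'=\deg E$ and this set is well
ordered, then $E=E'$.
\end{lemma}

\begin{proof}
Otherwise take $y\in E'\setminus E$ of least degree. Subtracting an element of
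$E$ with the same leading term gives an element of $E'\setminus E$ of smaller
degree.
\end{proof}

\begin{definition}\label{def-conical}
A subalgebra $A\subset T$ is {\bf conical} if $\Gamma=\deg A$ is well ordered,
generates the group $\Lambda$, and has the form
$$
\Gamma=\{k\in\Lambda:\rho_1(k)\ge0,\dots,\rho_r(k)\ge0\}
$$
for some homomorphisms $\rho_i\colon\Lambda\to\Z$.
\end{definition}

Since $x^kx^lx^{-k}=\chi(k,l)^2x^l$, the center $\cZ(T)$ is spanned by the
monomials with exponents in
$$
\Lambda_0=\{k\in\Lambda:\chi(k,l)^2=1\text{ for all }l\in\Lambda\}.
$$
This subgroup has finite index $m$. If $k_1,\dots,k_m$ represent its cosets,
then $x^{k_1},\dots,x^{k_m}$ is a basis of $T$ over $\cZ(T)$. Let
$\pi\colon T\to\cZ(T)$ be the linear map that fixes $x^k$ for $k\in\Lambda_0$
and kills the other monomials. For $y\in T$ we have
\begin{equation}\label{eq-pi}
m\,\pi(y)=\sum_{j=1}^mx^{k_j}y\,x^{-k_j}
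={\rm Tr}_{\cZ(T)}\big(T\to T,\ t\mapsto yt\big).
\end{equation}
It suffices to check this for $y=x^l$. If $l\in\Lambda_0$, all three expressions
equal $mx^l$. If not, the sum vanishes because $\chi(\cdot,l)^2$ is a nontrivial
character of $\Lambda/\Lambda_0$, and the trace vanishes because adding $l$
fixes no coset.

Let $\mathbb K={\rm Frac}\,\cZ(T)$ and $D=\mathbb K\otimes_{\cZ(T)}T$, so that
$\dim_{\mathbb K}D=m$. If $A$ is conical, then
\begin{equation}\label{eq-span}
\mathbb KA=D .
\end{equation}
Indeed, the image of $\Gamma$ in the finite group $\Lambda/\Lambda_0$ is a
submonoid that generates, so it is the whole group. Choose $m$ elements of $A$
with degrees in distinct cosets. Nonzero $\cZ(T)$-multiples of different ones
have different degrees. So these elements are linearly independent over
$\cZ(T)$, and form a basis of $D$.

\subsection{Conical subalgebras are stable under the trace}

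The following proposition is the heart of the paper.

\begin{proposition}\label{prop-key}
If $A\subset T$ is conical, then $\pi(A)\subset A$.
\end{proposition}

\begin{proof}
Consider the Capelli polynomial
$$
f(y_1,\dots,y_m;w_0,\dots,w_m)=
\sum_{\sigma\in S_m}\sgn(\sigma)\,
w_0\,y_{\sigma(1)}\,w_1\,y_{\sigma(2)}\cdots w_{m-1}\,y_{\sigma(m)}\,w_m .
$$
Let $I\subset A$ be the $\C$-span of its values with all arguments in $A$.
Clearly $AI\subset I$.

{\bf Step 1: $\pi(A)I\subset I$.} For fixed $w$, the function $f$ on $T^m$ is
$\cZ(T)$-multilinear and alternating, so it factors through
$\bigwedge^m_{\cZ(T)}T$. An endomorphism of a free module of rank $m$, extended
as a derivation, acts on the $m$-th exterior power by its trace. By
\eqref{eq-pi},
$$
m\,\pi(a)\,f(y_1,\dots,y_m;w)=\sum_{i=1}^mf(y_1,\dots,ay_i,\dots,y_m;w).
$$
When $a$ and all the arguments lie in $A$, the right side lies in $I$.

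{\bf Step 2: $I\ne0$.} Otherwise $f$ vanishes identically on $T$, by
\eqref{eq-span} and multilinearity. Put $\varphi_i(y)=\pi(x^{-k_i}y)$. By
\eqref{eq-pi}, $\varphi_i$ is a sum of maps $y\mapsto uyu'$ with $u,u'\in T$.
Hence
$$
\sum_{\sigma\in S_m}\sgn(\sigma)\,
\varphi_1(y_{\sigma(1)})\cdots\varphi_m(y_{\sigma(m)})
$$
is a sum of values of $f$ on $T$. But $\varphi_i(x^{k_j})=\delta_{ij}$, so this
expression equals $1$ for $y_j=x^{k_j}$, a contradiction.

{\bf Step 3.} The subalgebra $A'=\{y\in T:yI\subset I\}$ contains $A$, and it
contains $\pi(A)$ by Step 1. By Step 2 we may fix $0\ne c\in I$. For
$0\ne y\in A'$ and every $j\ge0$ we have $y^jc\in I\subset A$, and so
$$
j\,\rho_i(\deg y)+\rho_i(\deg c)\ge0\qquad(1\le i\le r).
$$
Letting $j\to\infty$ gives $\deg y\in\Gamma$. Thus $\deg A'=\deg A$, and $A'=A$
by Lemma \ref{lem-sub}.
\end{proof}

\begin{theorem}\label{thm-conical}
Let $A\subset T$ be conical, with $\Gamma=\deg A$. Then:
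\begin{enumerate}[label={\rm(\alph*)}]
\item $\cZ(A)=A\cap\cZ(T)=\pi(A)$, and $\deg\cZ(A)=\Gamma\cap\Lambda_0$;
\item $A$ is affine almost Azumaya;
\item the rank of $A$ is $m=[\Lambda:\Lambda_0]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first equality follows from \eqref{eq-span}, and the second from
Proposition \ref{prop-key}. If $a\in A$ has degree in $\Lambda_0$, then $\pi(a)$
has the same degree. This gives the third.

(b) $A$ is a domain because $T$ is. By Gordan's lemma the monoid $\Gamma$ has
finitely many generators $g_1,\dots,g_s$. Choose $a_i\in A$ of degree $g_i$. The
products of the $a_i$ realize every degree in $\Gamma$, so the $a_i$ generate
$A$ by Lemma \ref{lem-sub}. Since $mg_i\in\Lambda_0$, part (a) provides
$z_i\in\cZ(A)$ of degree $mg_i$. The products
$$
z_1^{j_1}\cdots z_s^{j_s}\,a_1^{e_1}\cdots a_s^{e_s}\qquad(j_i\ge0,\ 0\le e_i<m)
$$
also realize every degree in $\Gamma$, so they span $A$. Hence $m^s$ elements
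generate $A$ over $\cZ(A)$.

(c) Put $\mathbb K_A={\rm Frac}\,\cZ(A)\subset\mathbb K$ and
$D_A=\mathbb K_A\otimes_{\cZ(A)}A$. By (b), $D_A$ is a finite-dimensional domain
over $\mathbb K_A$, hence a division algebra, and its center is $\mathbb K_A$.
So $\mathbb K\otimes_{\mathbb K_A}D_A$ is simple. It maps onto $D$ by
\eqref{eq-span}, and is therefore isomorphic to $D$. Thus
$\dim_{\mathbb K_A}D_A=m$.
\end{proof}

\subsection{The proofs of Theorems \ref{main1} and \ref{main2}}
\label{sub-unicity}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{thm-conical} it suffices to realize $\Sz$ as a conical
subalgebra.

Suppose that $\fS$ is connected with $2g-2+n>0$. Fix a sixth root $\hat\omega$
of $\bar\omega$, and identify $\Sz$ with its image in $T_{\hat\omega}$. By
Theorem \ref{thm-input} the basis webs have distinct degrees, and these fill the
Knutson--Tao cone $\Gamma\subset\N^V$. So $\deg\Sz=\Gamma$. By
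\S\ref{sub-cone}, this set satisfies Definition \ref{def-conical}.

The other two connected surfaces give the conical subalgebras $\C\subset\C$ and
$\C[x,y]\subset\C[x^{\pm1},y^{\pm1}]$. Finally, if $A_1\subset T_1$ and
$A_2\subset T_2$ are conical, order $\Lambda_1\oplus\Lambda_2$
lexicographically. Each $A_i$ has a basis with distinct degrees, and therefore
$\deg(A_1\otimes A_2)=\Gamma_1\times\Gamma_2$. So $A_1\otimes A_2$ is conical in
$T_1\otimes T_2$. This covers disconnected surfaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assertions (a)--(d) hold for every affine almost Azumaya algebra $A$. This is
the general Unicity Theorem of ring theory \cite{FKL,Kor}. Apply it to the
algebra of Theorem \ref{main1}.
\end{proof}

\section{The center of the $\SL$-skein algebra}\label{sec-center}

In this section we compute $\Lambda_0$ for the balanced torus and prove Theorem
\ref{main3}. Unless stated otherwise, $\fS$ is connected with $2g-2+n>0$, and
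$\Lambda$, $\Gamma$ are as in \S\ref{sub-cone}.

\subsection{Cycles of rhombi}

For $k\in\Lambda$, define $p(k)\in\mathbb Q^V$ by
$p(k)_v=\frac13\sum_uk_u\,\varepsilon(u,v)$. Thus
$\langle k,l\rangle=\sum_vp(k)_v\,l_v$.

For a corner $c$, let $c^+$ be the next corner at the same puncture, across the
side through $201$ and $102$. We mark the labels attached to $c^+$ with a
superscript $+$, so that $210^+=201$ and $120^+=102$.

\begin{lemma}\label{lem-rhombi}
{\rm(a)} For $k\in\Lambda$ and each corner $c$,
$$
a_c-a_{c^+}=p(k)_{201},\qquad b_c-b'_c=p(k)_{111},\qquad
b'_c-b_{c^+}=p(k)_{102}.
$$
In particular $p(k)\in\Z^V$, and $\langle\cdot,\cdot\rangle$ is integral on
$\Lambda$.

{\rm(b)} If $k\in\mathbb Q^V$ and $\rho(k)$ is integral, then $k\in\Lambda$.
\end{lemma}

\begin{proof}
(a) Listing the arrows at the three nodes gives
\begin{align*}
3p(k)_{201}&=k_{210}-k_{111}+k_{111^+}-k_{201^+},\\
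3p(k)_{111}&=k_{201}+k_{120}+k_{012}-k_{210}-k_{021}-k_{102},\\
3p(k)_{102}&=k_{111}-k_{012}+k_{021^+}-k_{111^+}.
\end{align*}
Compare with \eqref{eq-rhombi}. Every node is $201$ or $111$ for some corner, so
$p(k)$ is integral.

(b) Let $e$ be the corner $030$. Then \eqref{eq-rhombi} gives
$$
k_{120}=2(b_c+a_e)+(a_c+b'_e),\qquad k_{210}=(b_c+a_e)+2(a_c+b'_e).
$$
So $k$ is integral on all edge nodes, and then on
$111$ because $k_{111}=k_{210}+k_{201}-3a_c$.
\end{proof}

Going around a puncture, we obtain two {\bf cycles} of rhombi,
$$
(a_c,\ a_{c^+},\ \dots)\qquad\text{and}\qquad
(b_c,\ b'_c,\ b_{c^+},\ b'_{c^+},\ \dots).
$$
These $2n$ cycles partition the rhombi. Lemma \ref{lem-rhombi}(a) says that the
differences of consecutive terms in the cycles are exactly the entries of
$p(k)$.

Substitute \eqref{eq-corner} into \eqref{eq-rhombi}. Of the nine rhombus numbers
of the triangle, the only nonzero ones are $a_c=1$ for $\mu_c$, and $b_c=b'_c=1$
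for $\nu_c$. So each cycle $C$ corresponds to a peripheral skein whose
coordinate vector $\gamma_C$ satisfies
\begin{equation}\label{eq-indicator}
\rho(\gamma_C)=\text{the indicator function of }C .
\end{equation}
The $\gamma_C$ are thus a basis of a subgroup $\Lambda^\circ\subset\Lambda$ of
rank $2n$. As $\rho$ is injective by the formulas in the proof of Lemma
\ref{lem-rhombi}(b),
\begin{equation}\label{eq-kernel}
\Lambda^\circ=\{k\in\Lambda:\rho(k)\text{ is constant on each cycle}\}=\ker p .
\end{equation}

\subsection{The central exponents}

For the torus $T_{\hat\omega}$ we have
$\chi(k,l)^2=(\bar\omega^2)^{\langle k,l\rangle}$. Hence
$$
\Lambda_0=\{k\in\Lambda:\langle k,\Lambda\rangle\subset N'\Z\}.
$$
Put $\Lambda_1=\Lambda$ and
$\Lambda_3=\{k\in\Lambda:\langle k,\Lambda\rangle\subset3\Z\}$. Both contain
$\Lambda^\circ$ by \eqref{eq-kernel}. Both contain $3\Z^V$, because $p$ is
integral and the form is skew.

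\begin{proposition}\label{prop-lattice}
We have $\Lambda_0=N\Lambda_d+\Lambda^\circ$. Moreover, each
$k\in\Gamma\cap\Lambda_0$ can be written as
$$
k=Nk'+\sum_Ch_C\,\gamma_C\qquad\text{with }k'\in\Gamma\cap\Lambda_d
\text{ and }h_C\in\N .
$$
\end{proposition}

\begin{proof}
The inclusion $\supset$ follows from $N'=Nd$ and \eqref{eq-kernel}. Let
$k\in\Lambda_0$. Pairing $k$ with $3\Z^V\subset\Lambda$ gives
$3p(k)\in N'\Z^V$, and so $p(k)\in N\Z^V$. By Lemma \ref{lem-rhombi}(a),
$\rho(k)$ is constant modulo $N$ on each cycle $C$. Let $h_C$ be its minimum on
$C$, and put
$$
k'=\frac1N\Big(k-\sum_Ch_C\,\gamma_C\Big).
$$
By \eqref{eq-indicator}, $\rho(k')$ is integral and non-negative. So
$k'\in\Gamma$ by Lemma \ref{lem-rhombi}(b). Since
$N\langle k',\Lambda\rangle=\langle k,\Lambda\rangle\subset Nd\,\Z$, we have
$k'\in\Lambda_d$. If $k\in\Gamma$, then all $h_C\ge0$.
\end{proof}

\subsection{The intersection form modulo $3$}

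Write $[\alpha]\in H_1(\overline\fS;\Z/3)$ for the class of a web $\alpha$. The
skein relations preserve this class, so $\Se_3$ is spanned by the $\beta\in B$
with $[\beta]=0$.

\begin{lemma}\label{lem-mod3}
For $\alpha,\alpha'\in B$, we have $\kappa(\alpha)-\kappa(\alpha')\in\Lambda_3$
if and only if $[\alpha]=[\alpha']$. In particular $\kappa(\alpha)\in\Lambda_3$
if and only if $[\alpha]=0$, and $[\Lambda:\Lambda_3]=3^{2g}$.
\end{lemma}

\begin{proof}
The statement does not involve $\bar q$, so we may take $\bar q$ of order $3$.
Then \eqref{eq-cross} reads $L_+=\bar q^{\,2}L_-$. For $\alpha,\beta\in B$,
changing all crossings between $\alpha$ and $\beta$ gives
$\alpha\beta=\bar q^{\,\pm2[\alpha]\cdot[\beta]}\beta\alpha$, where the dot is
the intersection form and the sign depends only on conventions. Apply $\tr$ and
compare leading coefficients to get
$$
\langle\kappa(\alpha),\kappa(\beta)\rangle\equiv\pm[\alpha]\cdot[\beta]\pmod3 .
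$$
The vectors $\kappa(\beta)$ generate $\Lambda$. The classes $[\beta]$ exhaust
$H_1(\overline\fS;\Z/3)$, since each class is represented by parallel copies of
a non-separating simple loop, or by the empty web. As the intersection form is
non-degenerate, the first assertion follows. The monoid $\Gamma$ maps onto the
finite group $\Lambda/\Lambda_3$. Hence $\kappa(\alpha)\mapsto[\alpha]$ defines
a bijection $\Lambda/\Lambda_3\to H_1(\overline\fS;\Z/3)$.
\end{proof}

\subsection{The proof of Theorem \ref{main3}}\label{sub-center}

Put $\hat\eta=\hat\omega^{N^2}$. The linear map
$\Phi\colon T_{\hat\eta}\to T_{\hat\omega}$, $x^k\mapsto x^{Nk}$, is an algebra
homomorphism. We recall the definition of $\cF$ in \S\ref{sec-frob}, and prove
the following there.

\begin{proposition}[\cite{KW,KLW}]\label{prop-frob}
We have $\tr\circ\,\cF=\Phi\circ\tr$ on $\Se$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main3}]
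For a disjoint union, the center, the map $\cF$ and the space $\Se_d$ are the
tensor products of those of the components. For a sphere with at most two
punctures, the algebra is commutative and is generated by peripheral skeins. So
we may assume that $\fS$ is connected with $2g-2+n>0$.

Let $Z'$ be the algebra generated by the peripheral skeins and $\cF(\Se_d)$.
Peripheral skeins are central, since they can be isotoped off any web. By Lemma
\ref{lem-mod3}, $\Se_d$ is spanned by the $\beta\in B$ with
$\kappa(\beta)\in\Lambda_d$. For such $\beta$, all exponents of $\tr(\beta)$ lie
in $\kappa(\beta)+3\Z^V\subset\Lambda_d$. By Proposition \ref{prop-frob}, all
exponents of $\tr(\cF(\beta))$ lie in $N\Lambda_d\subset\Lambda_0$, and the
largest is $N\kappa(\beta)$. So $\cF(\beta)$ is central, of degree
$N\kappa(\beta)$.

Thus $Z'\subset\cZ(\Sz)$. By Proposition \ref{prop-lattice}, $\deg Z'$ contains
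$\Gamma\cap\Lambda_0$, which is $\deg\cZ(\Sz)$ by Theorem \ref{thm-conical}(a).
Lemma \ref{lem-sub} gives $Z'=\cZ(\Sz)$.
\end{proof}

\begin{remark}
Theorem \ref{thm-conical}(a) and Lemma \ref{lem-sub} also describe the center
without $\cF$. It has the basis
$\{\pi(\beta):\beta\in B,\ \kappa(\beta)\in\Lambda_0\}$.
\end{remark}

\section{The rank of the $\SL$-skein algebra}\label{sec-rank}

In this section we read off the rank from the description of $\Lambda_0$.

\begin{proof}[Proof of Theorem \ref{main4}]
By \eqref{eq-kernel}, the group $L=\Lambda_d/\Lambda^\circ$ embeds in $\Z^V$
through $p$. It is therefore free, of rank $|V|-2n=16g-16+6n$. By Theorem
\ref{thm-conical}(c), Proposition \ref{prop-lattice} and Lemma \ref{lem-mod3},
the rank of $\Sz$ is
$$
[\Lambda:\Lambda_d]\,[\Lambda_d:N\Lambda_d+\Lambda^\circ]
=d^{2g}\,[L:NL]=d^{2g}N^{16g-16+6n}.\qedhere
$$
\end{proof}

\section{The proof of Proposition \ref{prop-frob}}\label{sec-frob}

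This section is used only for Theorem \ref{main3}. Both $\tr$ and $\cF$ are
defined triangle by triangle. We state these definitions and then compare the
two maps, following \cite{KW}.

\subsection{The two maps on a triangle}

Let $\cS_{\hat q}(\tau)$ be the stated skein algebra of a triangle $\tau$. It is
generated by the counterclockwise corner arcs $\alpha_{ij}$, with states
$i,j\in\{1,2,3\}$ at their ends. Cutting along all edges gives an algebra
embedding $\Theta\colon\Sq\to\bigotimes_\tau\cS_{\hat q}(\tau)$ \cite{Hig,LS}.

There are algebra homomorphisms
$\cF_\tau\colon\cS_{\hat\eta}(\tau)\to\cS_{\hat\omega}(\tau)$ with
$\cF_\tau(\alpha_{ij})=\alpha_{ij}^N$, and the Frobenius homomorphism $\cF$ is
the unique map such that
\begin{equation}\label{eq-F}
\Theta\circ\cF=\big({\textstyle\bigotimes_\tau}\cF_\tau\big)\circ\Theta .
\end{equation}
This is Higgins's construction \cite{Hig}, and it is available at every root of
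unity. Indeed, \cite[Theorem 1.1]{KLW} provides Frobenius homomorphisms
commuting with cutting for all surfaces in which each component has boundary.
By \cite[Theorems 8.1, 8.2]{Hig}, cutting one edge identifies $\Sq$ with the
equalizer of two coactions on the algebra of the cut surface. These coactions
are themselves cutting maps, so the Frobenius homomorphism of the cut surface
restricts to the equalizer.

Let $T_{\hat q}(\tau)$ be the quantum torus on the seven nodes of $\tau$, with
$x^kx^l=\hat q^{\,kQl^{\sf T}}x^{k+l}$. Here $Q$ is twice the signed adjacency
matrix of the quiver in $\tau$, plus entries $\pm1$ between the two nodes of
each side, which cancel on gluing. The rule
$x^k\mapsto\bigotimes_\tau x^{k|_\tau}$ embeds $T_{\hat q}$ in
$\bigotimes_\tau T_{\hat q}(\tau)$. Under this embedding,
\begin{equation}\label{eq-T}
\tr=\big({\textstyle\bigotimes_\tau}\tr_\tau\big)\circ\Theta
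\end{equation}
for algebra homomorphisms
$\tr_\tau\colon\cS_{\hat q}(\tau)\to T_{\hat q}(\tau)$ \cite{Kim,LY}.

For a set $J$ of nodes, with indicator vector $1_J$, write
$[J]=x^{3\cdot1_J-\mu_c}$. The path formula of \cite[\S10]{LY} gives the values
of $\tr_\tau$ on the arcs at the corner $c$. Up to the reflection of $\tau$
fixing $c$, they are
$$
\big(\tr_\tau(\alpha_{ij})\big)=
\begin{pmatrix}
[\emptyset]&0&0\\
[210]&[210,201]&0\\
[210,120]&[J_0]+[J_0,111]&[J_0,111,102]
\end{pmatrix},
$$
where $J_0=\{210,120,201\}$.

\subsection{The comparison}

\begin{proof}[Proof of Proposition \ref{prop-frob}]
Let $\Phi_\tau\colon T_{\hat\eta}(\tau)\to T_{\hat\omega}(\tau)$ be the
homomorphism $x^k\mapsto x^{Nk}$. By \eqref{eq-F} and \eqref{eq-T}, it suffices
to check $\tr_\tau\circ\,\cF_\tau=\Phi_\tau\circ\tr_\tau$ on the generators
$\alpha_{ij}$. In other words, the $N$-th power of each entry of the matrix
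above, computed at $\hat\omega$, must be obtained by multiplying its exponents
by $N$.

This is clear for $0$ and for monomials. The remaining entry is $x^s+x^{s'}$,
where $s=3\cdot1_{J_0}-\mu_c$ and $s'=s+3\cdot1_{\{111\}}$. We have
$$
sQs'^{\sf T}=6\,(s_{201}+s_{120}+s_{012}-s_{210}-s_{021}-s_{102})
=6\,(1+2+0-1-0+1)=18,
$$
and the reflection only changes the sign. So
$x^sx^{s'}=\hat\omega^{\pm36}x^{s'}x^s$. The number
$\hat\omega^{36}=(\bar\omega^2)^3$ has order exactly $N$. The $q$-binomial
theorem therefore gives $(x^s+x^{s'})^N=x^{Ns}+x^{Ns'}$.
\end{proof}

\end{document}
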